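\documentclass[notitlepage,aps,prb,reprint,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb,braket}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\erfc}{erfc}

\begin{document}

\title{Exact Bloch Oscillations Along an Unbounded Synthetic Dimension of Atomic Trap States}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shaking a harmonic trap with a step-shaped light pattern turns its levels into a synthetic dimension, along which Bloch oscillations have been observed over tens of sites. However, only about half of the atoms take part, and the lattice description is an approximation that fails at high power. Here, we show theoretically that both limitations can be removed by using an explicit family of smooth steps, whose height is two trap quanta. The evolution over half a trap period is then exactly a translation by one site along an infinite lattice with no edge. A non-interacting cloud at any temperature climbs two trap levels per half period and, for one member of the family, its spread in levels stays bounded for all time. Applying the force in pulses gives exactly periodic Bloch oscillations of arbitrary amplitude, in which the fraction of atoms left behind vanishes at least as fast as the square of the force. With two internal states, the same step gives Bloch oscillations under a constant force, with a tunable band and exponentially accurate revivals. None of these results relies on a rotating-wave or semiclassical approximation.
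\end{abstract}

\maketitle

\section{Introduction}

Coupling a set of atomic states so that they behave as lattice sites gives access to transport and topological physics along a synthetic dimension~\cite{Boada,Ozawa}. The levels of a harmonic trap are attractive for this purpose, as there are many of them and one drive frequency couples them all~\cite{Price}. Oliver \textit{et al.} realised this idea by illuminating the two halves of a thermal cloud in turn, and observed Bloch oscillations over tens of levels~\cite{Oliver}. Two limitations emerged from their analysis. Firstly, the cloud splits, and their simulations show that only a fraction $0.52\pm0.03$ of it joins the oscillation. Secondly, their tight-binding model holds only for steps up to about half a level spacing, so that their high-power data had no analytical description.

Subsequent proposals for this platform use linear shaking and a rotating-wave approximation~\cite{Reid,Reid2}. Linear shaking moves all the atoms, but the potential is unbounded and the spread in levels grows as the square root of the level reached. More general oscillator Hamiltonians can be designed at leading order in the drive~\cite{Guo,Huang} and corrected order by order~\cite{Xu}. Quantised motion through Fock space can be driven with a strongly coupled qubit, in which case the distribution narrows again at special times~\cite{Long}. On the mathematical side, linear energy growth is known for bounded resonant perturbations which depend on both position and momentum~\cite{Delort,Maspero19,Maspero22}. We are not aware of a bounded optical potential for which transport along the whole ladder has been solved exactly.

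In this work, we give such a potential. It is a smoothed version of the step in Ref.~\onlinecite{Oliver}, and it is solvable precisely in the strongly driven regime. We show that it generates an exact lattice translation, so that no part of the cloud can remain trapped at low energy. We then use it to construct two kinds of Bloch oscillation of unlimited amplitude, with rigorous bounds on the spread of the cloud. The potential itself is a known supersymmetric (Darboux) partner of the oscillator~\cite{Abraham,Sukumar}. Integral formulas exist for the propagators of such partners~\cite{Pupasov}, and sharp steps with equidistant levels have also been studied~\cite{Nasuda}. Our contribution is the reduction of the driven problem to a translation, together with the dynamics that follow from it.

\section{Overview of the scheme}

We consider non-interacting atoms in a harmonic trap, for which the motion along $x$ separates from the other directions. In units with $\hbar=m=\omega_x=1$, the trap Hamiltonian is $H_0=(p^2+x^2)/2=\hat\lambda+1/2$, with eigenstates $\ket{\lambda}$, $\lambda=0,1,2,\dots$. We add the driving potential
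\begin{equation}
V_D(x,t)=v\big(x\,\sgn\sin[t+\varphi(t)]\big), \label{eq:drive}
\end{equation}
where $\varphi$ equals $0$ or $\pi$ during each half period. The atoms therefore always evolve under one of the two mirror-image Hamiltonians $H_\pm=H_0+v(\pm x)$. In place of a sharp step, we choose
\begin{equation}
v(x)=-\frac{d^2}{dx^2}\ln u(x),\qquad u(x)=D_{-\nu}(\sqrt2\,x), \label{eq:v}
\end{equation}
where $D_{-\nu}$ is a parabolic cylinder function and $\nu>0$. This potential is smooth and bounded, with $v(\pm\infty)=\pm1$ (Appendix A), so that the step height is $V_0=2\hbar\omega_x$. The parameter $\nu$ sets its width. For example, $\nu=1$ gives $v=-1-(\ln\erfc x)''$, while for large $\nu$ the leading WKB form is $v\approx x/\sqrt{x^2+2\nu}$.

A classical picture motivates this choice. An atom that starts on the high side of the step reaches the low side half a period later, having gained two quanta, and the step then flips and lifts it again. An atom that starts on the low side descends instead, until it reaches the bottom of the trap and begins to climb. This suggests unfolding the ladder into a two-sided lattice, with one half on each side of the trap.

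To do so exactly, we introduce the coordinate
\begin{equation}
\xi(x)=\ln\frac{u(-x)}{u(x)},\qquad \kappa(x)=\frac{d\xi}{dx}>0,
\end{equation}
which behaves as $x|x|$ far from the centre. We define the lattice sites by
\begin{align}
\chi_j(x)&=\Theta(x)\sqrt{\kappa}\;e^{-\xi/2}L_j(\xi),\nonumber\\
\chi_{-1-j}(x)&=-\chi_j(-x),\qquad j\ge0, \label{eq:sites}
\end{align}
where $\Theta$ is the Heaviside function and $L_j$ is a Laguerre polynomial. These functions form a complete orthonormal basis labelled by $j\in\mathbb Z$. We write $\hat j$ for the site index and $S$ for the translation $S\chi_j=\chi_{j+1}$. Our central result, derived in Appendix B, is that
\begin{equation}
e^{-i\pi H_\pm}=iP\,S^{\pm1}, \label{eq:main}
\end{equation}
where $P$ is the reflection $x\to-x$, which obeys $PSP=S^{-1}$. After $n$ half periods with phases $\varphi_0,\dots,\varphi_{n-1}$, the propagator is consequently
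\begin{equation}
U(n\pi)=(iP)^n S^{N},\qquad N=\sum_{m=0}^{n-1}\cos\varphi_m . \label{eq:U}
\end{equation}

For a constant phase $\varphi=0$, the Floquet operator is $-S^2$. Writing $S=e^{-ik}$, we see that the quasienergy is exactly linear in the quasimomentum $k$. The spectrum is purely absolutely continuous, so there are no bound Floquet states, and every distribution over $j$ moves without changing shape.

\section{Theoretical Results}

The sites $\chi_j$ are not trap eigenstates, and so we first relate the two descriptions. We allow any initial state, pure or mixed, for which $\Lambda=\langle(\hat\lambda+1)^2\rangle_0^{1/2}$ is finite. This includes a thermal cloud at any temperature. In Appendix C, we show that after any sequence of $n$ lattice steps,
\begin{gather}
\big\langle(\hat\lambda-|2\hat j+1|)^2\big\rangle^{1/2}\le d_n\Lambda, \label{eq:map}\\
d_n=C_\nu\big[1+|2\nu-1|\ln(1+n)\big]. \nonumber
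\end{gather}
Here and below, $C_\nu$ is a constant that depends only on $\nu$, and which we enlarge when needed. Site $j$ thus corresponds to the trap level $|2j+1|$, with an error that is at most logarithmic in time, and is bounded for $\nu=1/2$.

Combining Eqs.~\eqref{eq:U} and \eqref{eq:map} gives, for $N\ge0$ (Appendix D),
\begin{equation}
\big\langle(\hat\lambda-2N)^2\big\rangle^{1/2}\le d_N\Lambda. \label{eq:rigid}
\end{equation}
The bound also holds throughout the following half period, so micromotion does not spoil it. For $\nu=1/2$, the whole cloud can therefore be raised to an arbitrarily high level $2N$ with a spread that is bounded independently of $N$. In this case, as $N\to\infty$, the mean and variance of $\hat\lambda-2N$ tend to those of
\begin{equation}
K=2\hat j+\frac12-\frac{\ln2}{4\sin^2(k/2)} \label{eq:K}
\end{equation}
in the initial state. For $\nu\ge1$, the step has no overshoot, and two levels per half period is the largest average rate allowed for any potential of this depth that is flipped every half period (Appendix D).

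We now turn to Bloch oscillations. In Ref.~\onlinecite{Oliver}, the force is a detuning $\Delta$, which winds the driving phase at a constant rate. We deliver the same average force in pulses, by taking
\begin{equation}
\varphi(t)=\pi\lfloor\Delta t/\pi\rfloor,\qquad \Delta=1/M,
\end{equation}
with $M$ a positive integer. Then $N$ in Eq.~\eqref{eq:U} is the distance from $n$ to the nearest multiple of $2M$, and
\begin{equation}
U(2\pi/\Delta)=(-1)^M. \label{eq:revival}
\end{equation}
Every initial state is thus recovered exactly, at the Bloch frequency $f_B=\Delta/2\pi$. In between, Eq.~\eqref{eq:rigid} shows that the cloud follows a triangular trajectory with maximum
\begin{equation}
\lambda_{\max}=2M=\frac{V_0}{\hbar\Delta},
\end{equation}
where we have restored units in the last expression. Ref.~\onlinecite{Oliver} counts an atom as participating if it lies above half of the maximum level at the peak of the oscillation. With this criterion, Chebyshev's inequality bounds the participating fraction by
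\begin{equation}
r\ge1-(d_M\Lambda\Delta)^2. \label{eq:r}
\end{equation}
Hence $r\to1$ for large oscillations, with $1-r=O(\Delta^2)$ for $\nu=1/2$. These statements hold in every Bloch cycle.

For comparison, the fraction $0.52$ and the hopping $J/\hbar=106\ \mathrm{s}^{-1}$ reported at $V_0=4.16$~nK correspond to a centre-of-mass excursion of about $0.4\,V_0/\hbar\Delta$~\cite{Oliver}. The power that we require is close to what has already been used. At $\omega_x=2\pi\times142.1$~Hz, our step height is $13.6$~nK, while the high-power data at this frequency were taken at $11.96$~nK.

A constant force and a curved band can be included if the atoms have two internal states, $\sigma_z=\pm1$, which see mirror-image steps. During the first half of the $m$-th trap period we apply $v(\sigma_zx)$. During the second half we switch the light off and apply the internal rotation $e^{-i\beta\sigma_x}e^{-im\Phi\sigma_z}$, with $0<\beta<\pi/2$ and $\Phi=\pi/M$. Since $e^{-i\pi H_0}=-iP$, the evolution over this period is exactly
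\begin{equation}
W(k+m\Phi),\qquad W(k)=e^{-i\beta\sigma_x}e^{-ik\sigma_z}. \label{eq:walk}
\end{equation}
This is an electric quantum walk~\cite{Genske,Cedzich}, in which a constant force sweeps the quasimomentum through the bands $\pm\Omega(k)$, where $\cos\Omega=\cos\beta\cos k$ and $0<\Omega<\pi$. Because our lattice has no edge, the revival theorem of Ref.~\onlinecite{Cedzich} applies to every initial state, including a cloud at the bottom of the trap. After one Bloch period of $2M$ trap periods, the propagator $\mathcal W_{2M}$ obeys
\begin{equation}
\big\|\mathcal W_{2M}+(-1)^M\big\|=2\cos^M\beta. \label{eq:revival2}
\end{equation}

Moreover, for a wide step, a thermal cloud is automatically a narrow wavepacket at the band extremum $k=\pi$. In Appendix E, we show that after $n\le2M$ periods it follows the Bloch trajectory
\begin{equation}
\lambda_B=\frac{2}{\Phi}\big[\Omega(n\Phi)-\beta\big],
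\end{equation}
in the sense that, for $\nu\ge1$,
\begin{equation}
\big\langle(\hat\lambda-\lambda_B)^2\big\rangle^{1/2}\le(d_{2M}+C_\beta)\Lambda+C_\beta M\sqrt{\Lambda/\nu}, \label{eq:bloch}
\end{equation}
where $C_\beta$ depends only on $\beta$. The amplitude of $\lambda_B$ is $2M(1-2\beta/\pi)$. The relative spread can therefore be made arbitrarily small, and the participation arbitrarily close to one, by choosing first $\nu$ and then $M$ large. For $\beta$ near $\pi/2$, we recover the familiar form $\lambda_B\approx(2\cos\beta/\Phi)(1-\cos n\Phi)$.

Finally, Eq.~\eqref{eq:U} provides a site-resolved measurement. The sites with $j<0$ span exactly the half line $x<0$. After $n$ half periods, the fraction of atoms with $(-1)^nx<0$ is thus the initial probability that $j<-N$. Counting the atoms on each side of the trap as a function of $N$ yields the full distribution over the lattice, with no need to resolve the nodes of excited states.

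\section{Conclusions}

We have shown that a bounded, smooth step of height $2\hbar\omega_x$ turns a harmonic trap into an exact and infinitely long synthetic lattice. It supports Bloch oscillations of arbitrary amplitude in which the fraction of participating atoms tends to one, and it prepares highly excited states whose spread in energy stays bounded. Single-component atoms require only a new intensity pattern, a set power and jumps of the driving phase.

These results are theoretical, and assume a harmonic trap and no interactions. Errors in the pattern and in the timing accumulate at most linearly in time (Appendix D), while anharmonicity will limit the length in practice. We have not evaluated the constants $C_\nu$ and $C_\beta$, although the single-component dynamics at any finite amplitude are given in closed form by Eq.~\eqref{eq:kernel}. We have also not solved the case of single-component atoms under a constant detuning. It would be interesting to extend the exact solution to that case, and to spatially varying driving phases, which generate artificial gauge fields.

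\section*{Appendix A: Properties of the driving potential}

The function $u$ has the representation~\cite{DLMF}
\begin{equation}
u(x)=\frac{2^{\nu/2}}{\Gamma(\nu)}e^{-x^2/2}\int_0^\infty s^{\nu-1}e^{-s^2-2xs}\,ds, \label{eq:u}
\end{equation}
so it is positive, and it solves $H_0u=\epsilon u$ with $\epsilon=1/2-\nu$. As $x\to+\infty$, the standard expansions~\cite{DLMF} give
\begin{align}
\ln u(x)&=-\tfrac12x^2-\nu\ln(\sqrt2x)+O(x^{-2}),\\
\ln u(-x)&=\tfrac12x^2+(\nu-1)\ln(\sqrt2x)+c_\nu+O(x^{-2}),\nonumber
\end{align}
where $c_\nu=\ln[\sqrt{2\pi}/\Gamma(\nu)]$. These hold in a complex sector around the positive axis, and so may be differentiated. It follows that $v$ is bounded with $v(\pm\infty)=\pm1$, and that
\begin{align}
\xi&=x^2+(2\nu-1)\ln(\sqrt2x)+c_\nu+O(x^{-2}),\nonumber\\
\kappa&=2x+(2\nu-1)/x+O(x^{-3}). \label{eq:asym}
\end{align}

The product $\kappa\,u(x)u(-x)$ is the Wronskian of two solutions, and is therefore constant. It is positive by Eq.~\eqref{eq:asym}. Thus $\xi$ is an odd, increasing bijection of the real line, $\kappa$ is even and bounded away from zero, and
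\begin{equation}
u(x)\propto\kappa^{-1/2}e^{-\xi/2},\qquad \kappa'=v(x)-v(-x). \label{eq:ukappa}
\end{equation}
Primes on functions of $x$ denote $x$ derivatives.

We will also need the remainder $\rho=\kappa^2-4|\xi|$. From Eq.~\eqref{eq:asym},
\begin{equation}
|\rho|\le C_\nu\big[1+|2\nu-1|\ln(1+|\xi|)\big],\quad 1+|\xi|\le C_\nu\kappa^2. \label{eq:rho}
\end{equation}
Its derivative $\partial_\xi\rho=2\kappa'-4\sgn\xi$ is bounded and vanishes at infinity. For $\nu=1/2$, we have $\rho\to-2\ln2$ at infinity.

Two further bounds hold for $\nu\ge1$:
\begin{equation}
|v|\le1,\qquad \kappa\ge2\sqrt{2\nu-1}. \label{eq:nu1}
\end{equation}
For the first, Eq.~\eqref{eq:u} gives $v=1-4\,\mathrm{Var}(s)$, where the variance is taken with the integrand as weight. The logarithm of this weight has second derivative at most $-2$, so the Brascamp--Lieb inequality~\cite{BL} gives $\mathrm{Var}(s)\le1/2$.

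For the second, $u$ is convex and decays at $+\infty$, so $f=-u'/u$ is positive. It obeys $f'=f^2-x^2-(2\nu-1)$. If $f<\sqrt{2\nu-1}$ at some point, it would decrease from there on, which contradicts $f\sim x$. Hence $\kappa=f(x)+f(-x)\ge2\sqrt{2\nu-1}$.

\section*{Appendix B: Exact evolution over half a period}

The substitution $\psi(x)=\sqrt\kappa\,g(\xi(x))$ is a unitary map between $L^2(dx)$ and $L^2(d\xi)$. Under it, the momentum $-i\partial_\xi$ becomes
\begin{equation}
q=\kappa^{-1/2}\,p\,\kappa^{-1/2}. \label{eq:q}
\end{equation}
By Appendix A, this map preserves Schwartz functions, and we verify all operator identities on that class.

The sites in Eq.~\eqref{eq:sites} correspond to the Laguerre functions $g_j$ on the two half lines, which form a complete orthonormal set. The Laplace transform of $L_j$ is $(s-1)^j/s^{j+1}$. Together with $g_{-1-j}(\xi)=-g_j(-\xi)$, this gives
\begin{equation}
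\int g_j(\xi)e^{-iq\xi}d\xi=\frac{(iq-1/2)^j}{(iq+1/2)^{j+1}}
\end{equation}
for every $j\in\mathbb Z$. The translation is therefore
\begin{equation}
S=\frac{iq-1/2}{iq+1/2}=e^{-ik},\qquad k=\pi+2\arctan2q. \label{eq:S}
\end{equation}
Since $PqP=-q$, we have $PSP=S^{-1}$. In the variable $e^\xi$, $S$ is the identity minus the Ces\`aro averaging operator, which was shown to be a shift in Ref.~\onlinecite{BHS}.

We now introduce the Darboux operator $A=\partial_x-u'/u=u\,\partial_x\,u^{-1}$. Using $u''=(x^2-2\epsilon)u$, we find
\begin{equation}
A^\dagger A=2(H_0-\epsilon),\qquad AA^\dagger=2(H_+-\epsilon), \label{eq:susy}
\end{equation}
and so $H_+A=AH_0$. Each $A\ket\lambda$ is then an eigenvector of $H_+$, with energy $\lambda+1/2$ and squared norm $2(\lambda+\nu)>0$.

These eigenvectors are complete. Indeed, Hermite expansions converge in the Schwartz class, so a vector $\phi$ orthogonal to all of them satisfies $A^\dagger\phi=0$ as a distribution. Then $\phi\propto1/u$, which is not square integrable unless $\phi=0$.

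The key step is to insert Eq.~\eqref{eq:ukappa} into $A=u\,\partial_x\,u^{-1}$, which gives
\begin{equation}
A=\kappa^{-1/2}\big(\partial_x+\tfrac12\kappa\big)\kappa^{1/2}=\big(iq+\tfrac12\big)\kappa. \label{eq:A}
\end{equation}
As $\kappa$ is even, it follows that $-PAP=(iq-\frac12)\kappa=SA$. Using $P\ket\lambda=(-1)^\lambda\ket\lambda$, we obtain
\begin{align}
e^{-i\pi H_+}A\ket\lambda&=-iAP\ket\lambda\nonumber\\
&=-iP(PAP)\ket\lambda=iPS\,A\ket\lambda.
\end{align}
The bounded operators $e^{-i\pi H_+}$ and $iPS$ agree on a complete set, and so are equal. Conjugating with $P$ gives $e^{-i\pi H_-}=iPS^{-1}$, which completes the proof of Eq.~\eqref{eq:main}.

During the half period $m\pi<t<(m+1)\pi$, the sign in $H_\pm$ is $(-1)^m\cos\varphi_m$. Moving the $m$ earlier factors of $P$ to the left cancels the factor $(-1)^m$ in the exponent of $S$, and Eq.~\eqref{eq:U} follows. Inverting the Fourier transform of Eq.~\eqref{eq:S} also gives the wavefunction explicitly, for $N\ge1$:
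\begin{equation}
(S^Ng)(\xi)=g(\xi)+\int_0^\infty e^{-s/2}\frac{dL_N}{ds}\,g(\xi-s)\,ds. \label{eq:kernel}
\end{equation}

\section*{Appendix C: Mapping from the lattice to trap states}

Let $v_e=[v(x)+v(-x)]/2$. From Eqs.~\eqref{eq:susy} and \eqref{eq:A},
\begin{equation}
2(H_+-\epsilon)=\big(iq+\tfrac12\big)\kappa^2\big(-iq+\tfrac12\big)=q\kappa^2q+\tfrac14\kappa^2+\kappa'.
\end{equation}
Using Eq.~\eqref{eq:ukappa} for $\kappa'$, this becomes
\begin{equation}
2(\hat\lambda+\nu+v_e)=q\kappa^2q+\tfrac14\kappa^2. \label{eq:lam}
\end{equation}
On the other hand, Laguerre's equation states that, on its own half line, $g_j$ is an eigenfunction of $q|\xi|q+|\xi|/4$ with eigenvalue $|j+1/2|$. We integrate by parts against a Schwartz function. The boundary terms at the origin carry a factor $\xi$ and vanish, so $|2\hat j+1|=2q|\xi|q+|\xi|/2$. Subtracting this from half of Eq.~\eqref{eq:lam}, and writing $Q=q^2+1/4$, we obtain the exact relation
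\begin{align}
R&\equiv\hat\lambda-|2\hat j+1|\nonumber\\
&=-\nu-v_e+\tfrac12\big[\rho\,Q-i(\partial_\xi\rho)\,q\big]. \label{eq:R}
\end{align}
Since $Q\ge1/4$ and $Q\ge|q|$, Eq.~\eqref{eq:rho} gives
\begin{equation}
\|R\phi\|\le C_\nu\big[\|Q\phi\|+|2\nu-1|\,\|\ln(1+|\xi|)\,Q\phi\|\big]. \label{eq:Rb}
\end{equation}

This is useful because the dynamics conserve $Q$. Let $\mathcal W$ be any product of $n$ factors $S^{\pm1}$ or $S^{\sigma_z}$, interspersed with internal rotations. It is a unitary function of $k$ with $\|\partial_k\mathcal W\|\le n$. As $\xi=i\partial_q$ and $dk/dq=1/Q$, we have
\begin{equation}
\|Q\mathcal W\psi\|=\|Q\psi\|,\quad \|\xi Q\mathcal W\psi\|\le\|\xi Q\psi\|+n\|\psi\|.
\end{equation}
Inserting $\ln(1+|\xi|)\le\ln(1+n)+|\xi|/(1+n)$ into Eq.~\eqref{eq:Rb} then yields
\begin{equation}
\|R\mathcal W\psi\|\le d_n\,\|(1+|\xi|)Q\psi\|.
\end{equation}

It remains to bound the norm on the right. Equations~\eqref{eq:lam} and \eqref{eq:q} can be rewritten as
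\begin{align}
\kappa^2Q&=2(\hat\lambda+\nu+v_e)+2i\kappa'q,\\
q&=\kappa^{-1}p+\tfrac i2\kappa'\kappa^{-2}. \label{eq:q2}
\end{align}
The functions $v_e$, $\kappa'$ and $\kappa^{-1}$ are bounded, and $\|p\psi\|^2\le\langle2\hat\lambda+1\rangle$. With the second bound in Eq.~\eqref{eq:rho}, we find $\|(1+|\xi|)Q\psi\|\le C_\nu\|(\hat\lambda+1)\psi\|$, and hence
\begin{equation}
\|R\mathcal W\psi\|\le d_n\|(\hat\lambda+1)\psi\|. \label{eq:pure}
\end{equation}
Taking $n=0$ also shows that
\begin{equation}
\|(2\hat j+1)\psi\|\le C_\nu\|(\hat\lambda+1)\psi\|. \label{eq:j0}
\end{equation}
Both bounds extend by continuity to all states with finite $\Lambda$. Squaring Eq.~\eqref{eq:pure} and averaging over a mixture gives Eq.~\eqref{eq:map}. Factors of $P$ play no role, as $P$ commutes with both $\hat\lambda$ and $|2\hat j+1|$.

\section*{Appendix D: Transport, speed limit and errors}

Since $\hat jS^N=S^N(\hat j+N)$, we have
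\begin{equation}
(\hat\lambda-2N)S^N\psi=S^N\big(|2\hat j+1+2N|-2N\big)\psi+RS^N\psi. \label{eq:split}
\end{equation}
For $N\ge0$, the bracket is bounded in modulus by $|2\hat j+1|$. Equations~\eqref{eq:pure} and \eqref{eq:j0} then give Eq.~\eqref{eq:rigid}. Within a half period, $H_\pm$ is conserved and differs from $\hat\lambda+1/2$ by at most $\sup|v|$, so the bound grows by at most $2\sup|v|$.

To obtain Eq.~\eqref{eq:K}, we note that the bracket tends to $2\hat j+1$ by dominated convergence. For any fixed vector $\phi$, the weight of $S^N\phi$ on $\xi<0$ is its initial weight on $j<-N$, which tends to zero. The same holds on any half line $\xi<L$, because $S$ commutes with translations of $\xi$. Applying this to $\phi=\psi$, $q\psi$ and $Q\psi$, we may replace the bounded coefficients in Eq.~\eqref{eq:R} by their limits at $+\infty$. For $\nu=1/2$, this replaces $R$ by $-1/2-Q\ln2$. Since $Q=1/[4\sin^2(k/2)]$, we conclude that $\|(\hat\lambda-2N)S^N\psi-S^NK\psi\|\to0$.

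For the speed limit, let $v$ be any potential whose values lie in an interval of length $V_0$. The mean of $H_\pm$ is constant between flips, and changes by at most $V_0$ at each flip. After $n$ half periods, $\langle\hat\lambda\rangle$ has therefore grown by at most $nV_0$. For $\nu\ge1$, Eq.~\eqref{eq:nu1} gives $V_0=2$, and Eq.~\eqref{eq:rigid} shows that this rate is attained asymptotically.

Lastly, we consider imperfections in the pulsed oscillation. By Duhamel's formula, an error in the potential bounded by $\eta$ changes a normalised state by at most $\eta t$. If instead the $m$-th half period lasts $\pi+\delta_m$, it acquires an extra factor $e^{-i\delta_mH_\pm}$. By Eq.~\eqref{eq:rigid}, this acts on the ideal state as the phase $e^{-i\delta_m(2N+1/2)}$, up to an error of norm $|\delta_m|(d_M\Lambda+\sup|v|)$. Summing these errors, the final state differs from the ideal one, up to a global phase, by at most $(d_M\Lambda+\sup|v|)\sum_m|\delta_m|$.

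\section*{Appendix E: Bloch oscillations under a constant force}

We write $F_m=F(k+m\Phi)$ for any function $F$ of $k$, and denote the propagator over $n$ periods by $\mathcal W_n=W_n\cdots W_1$. Using $e^{-ia\hat j}Se^{ia\hat j}=e^{-ia}S$, we find
\begin{equation}
\mathcal W_n=e^{-in\Phi\hat j}\big(e^{-i\beta\sigma_x}S^{\sigma_z}e^{i\Phi\hat j}\big)^n.
\end{equation}
The bracket is unitarily equivalent to the walk $E=e^{i\Phi\hat j}CS^{\sigma_z}$, with $C=e^{-i\beta\sigma_x}$. The revival theorem of Ref.~\onlinecite{Cedzich} states that, for $C\in SU(2)$ and $\Phi=2\pi/\ell$ with $\ell$ even, $\|E^\ell+(-1)^{\ell/2}\|=2|C_{11}|^{\ell/2}$. Setting $\ell=2M$ gives Eq.~\eqref{eq:revival2}.

To follow the position, we use the standard discrete adiabatic argument~\cite{Dranov}, which we give in full. We write $W=e^{-i\Omega\tau}$, where $\tau(k)$ is a traceless Hermitian matrix with $\tau^2=1$. Both $\Omega$ and $\tau$ are smooth and periodic, since $\sin\Omega\ge\sin\beta$. All error terms below are in operator norm, hold uniformly for $n\le2M$, and have constants that depend only on $\beta$.

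Suppose that a smooth periodic matrix $Z(k)$ anticommutes with $\tau(k)$. Then $Y=(e^{2i\Omega\tau}-1)^{-1}Z$ is smooth and satisfies $W^\dagger YW-Y=Z$. Summation by parts gives
\begin{align}
\sum_{m=1}^n\mathcal W_{m-1}^\dagger Z_m\mathcal W_{m-1}
&=\mathcal W_n^\dagger Y_n\mathcal W_n-Y_1\nonumber\\
+\sum_{m=1}^{n-1}&\mathcal W_m^\dagger(Y_m-Y_{m+1})\mathcal W_m=O(1), \label{eq:sum}
\end{align}
because each difference is $O(\Phi)$ and $n\Phi\le2\pi$.

We first apply this to $Z=\partial_k\tau$. The matrices $T_m=\mathcal W_{m-1}^\dagger\tau_m\mathcal W_{m-1}=\mathcal W_m^\dagger\tau_m\mathcal W_m$ obey
\begin{equation}
T_{m+1}-T_m=\Phi\,\mathcal W_m^\dagger(\partial_k\tau)_{m+1}\mathcal W_m+O(\Phi^2),
\end{equation}
and so $T_m=\tau(k)+O(\Phi)$.

Next, $\hat j=i\partial_k$ and $iW^\dagger\partial_kW=\sigma_z$, so that
\begin{equation}
\mathcal W_n^\dagger\hat j\mathcal W_n=\hat j+\sum_{m=1}^n\mathcal W_{m-1}^\dagger\sigma_z\mathcal W_{m-1}.
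\end{equation}
Differentiating $W=e^{-i\Omega\tau}$ shows that the part of $\sigma_z$ which commutes with $\tau$ is $\tau\,\partial_k\Omega$. The rest anticommutes with $\tau$, and contributes $O(1)$ by Eq.~\eqref{eq:sum}. Replacing $T_m$ by $\tau(k)$, and the sum over $(\partial_k\Omega)_m$ by an integral, each costs a further $O(1)$. We arrive at
\begin{equation}
\mathcal W_n^\dagger\hat j\mathcal W_n=\hat j+\tau(k)\frac{\Omega(k+n\Phi)-\Omega(k)}{\Phi}+O(1). \label{eq:law}
\end{equation}

At $k=\pi$, we have $\tau=-\sigma_x$ and $\Omega(\pi+s)=\pi-\Omega(s)$, so the middle term equals $\sigma_x\lambda_B/2$. Elsewhere, it differs from this value by at most $C_\beta M|k-\pi|$. For a normalised state with $\sigma_x=\pm1$, Eq.~\eqref{eq:law} therefore gives
\begin{multline}
\|(2\hat j+1\mp\lambda_B)\mathcal W_n\psi\|\le\|(2\hat j+1)\psi\|\\
+C_\beta\big[1+M\|(k-\pi)\psi\|\big].
\end{multline}
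As $\lambda_B\ge0$, the same bound holds for $\|(|2\hat j+1|-\lambda_B)\mathcal W_n\psi\|$. Decomposing a general state into $\sigma_x$ eigenstates costs at most a factor $\sqrt2$.

Finally, Eq.~\eqref{eq:S} gives $|k-\pi|\le4|q|$. For $\nu\ge1$, we have $|\kappa'|\le2$, and Eqs.~\eqref{eq:nu1} and \eqref{eq:q2} yield
\begin{equation}
\|(k-\pi)\psi\|\le2\sqrt{\frac{\langle2\hat\lambda+1\rangle}{2\nu-1}}+\frac1{2\nu-1}.
\end{equation}
Combining these bounds with Eqs.~\eqref{eq:pure} and \eqref{eq:j0}, and averaging over a mixture, proves Eq.~\eqref{eq:bloch}.

\end{document}
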